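\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\C}{\mathbb C}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\md}{Mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\CNED}{\mathit{CNED}}

\begin{document}
\title[A short proof of rigidity for circle domains]{A short proof of rigidity for circle domains with CNED point components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos proved that a circle domain is conformally rigid if all compact subsets of its point boundary components are $\CNED$, i.e., countably negligible for extremal distance. We give a short proof that starts from the definition of these sets. Perturbing the extremal metric of a round annulus yields an estimate for the difference quotients of a conformal map. This estimate implies a flux inequality, and the area theorem then forces the map to be a M\"obius transformation. The proof uses no boundary extension, reflections, quasiconformal maps, Sobolev spaces, or earlier results on $\CNED$ sets.
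\end{abstract}
\maketitle

\section{Introduction}

Koebe asked whether each domain in the Riemann sphere can be mapped conformally onto a \textit{circle domain}, that is, a domain whose complementary components are closed round disks or points. He settled the finitely connected case \cite{Koebe}, He--Schramm \cite{HS93} settled the countably connected case, and a general solution has been announced by OpenAI \cite{OAIa}. This paper concerns uniqueness. A circle domain is called \textit{conformally rigid} if its only conformal maps onto circle domains are restrictions of M\"obius transformations.

Rigidity fails when the boundary has positive area \cite{Sibner}. It holds when the domain is countably connected \cite{HS93}, when the boundary has $\sigma$-finite length \cite{HS94}, and when the quasihyperbolic distance is square integrable \cite{NY20}. He and Schramm conjectured that rigidity is equivalent to conformal removability of the boundary. Rajala \cite{Rajala} has since constructed a rigid domain with non-removable boundary, while the implication from removability to rigidity is announced in \cite{OAIb}. We refer to \cite{NY26} for a survey.

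The three sufficient conditions above were unified by Ntalampekos \cite[Theorem 1.2]{Nta:rigidity} by means of $\CNED$ sets. These are the sets $E$ for which the modulus of the curves joining two continua is already attained by the curves that meet $E$ in a countable set; see Section \ref{section:cned}. Our purpose is to give a short proof of his theorem.

\begin{theorem}[Rigidity]\label{theorem:rigidity}
Let $U\subset\widehat\C$ be a circle domain such that each compact set consisting of point components of $\partial U$ is $\CNED$. Then $U$ is conformally rigid.
\end{theorem}

The proof is completed in Section \ref{section:rigidity}. According to \cite{Nta:sobolev}, the results announced in \cite{OAIb} imply that a compact set is $\CNED$ exactly when it is conformally removable. Granting them, Theorem \ref{theorem:rigidity} contains the surviving half of the He--Schramm conjecture.

The original proof draws on several long arguments. A curve perturbation theorem for compact $\CNED$ sets \cite{Nta:cned} gives a transboundary upper gradient inequality for the conformal map. The theory of packing-conformal maps \cite{Nta:packing} then extends the map to the boundary, and repeated reflections extend it to the sphere. Finally, conformality follows from a theorem on countable unions of $\CNED$ sets \cite{Nta:cned} and a metric characterization of quasiconformality \cite{Nta:metric}. Ntalampekos--Rajala \cite{NR} later showed that the upper gradient inequality by itself implies that the map is M\"obius; see \cite[Section 6]{NY26}.

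The work closest to ours is \cite{OAIb}, which treats domains whose entire boundary is removable. Its last step compares a flux inequality with area bounds in the source and the target. We finish in the same way and claim no novelty for this scheme. We use the flux inequality in the following form, where $m$ denotes area.

\begin{theorem}[Flux inequality]\label{theorem:flux}
Let $U$ be as in Theorem \ref{theorem:rigidity}, with $\widehat\C\setminus U\subset B(0,R)$. Let $f$ be a conformal map from $U$ onto a circle domain $V$ with $f(z)=z+O(1/z)$ near $\infty$. Denote by $r_j>0$, $j\in J$, the radii of the complementary disks of $U$, and by $r_j^*\geq 0$ the radii of the corresponding complementary components of $V$. Then
\[
\pi R^2\leq \int_{U\cap B(0,R)}|f'|\,dm+\pi\sum_{j\in J}r_jr_j^*.
\]
\end{theorem}

For finitely connected domains this follows from the divergence theorem. Indeed, the vector field $f$ has divergence $2\re f'$, flux $2\pi R^2$ through $\partial B(0,R)$, and flux at most $2\pi r_jr_j^*$ through the $j$-th circle. In general one must show that the point components create no additional flux, and this is the whole difficulty. In \cite{OAIb} it is done with a removability theorem for continuous Sobolev functions, a system of masks for the disks, and an analysis of traces on almost every line. The Sobolev theorem is known for compact $\CNED$ sets \cite[Theorem 1.4]{Nta:cned}, but its proof rests again on the curve perturbation theorem.

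Our contribution is a direct route from the definition of $\CNED$ sets to Theorem \ref{theorem:flux}. Lemma \ref{lemma:rectangle} shows, with one explicit test metric on a round annulus, that a rectangle can be crossed by curves meeting a $\CNED$ set countably often at essentially the average cost of a straight segment. In Section \ref{section:difference} we apply this to thin rectangles, with one weight that handles all the disks at once, and bound the difference quotients of $f$ in $L^1$. Theorem \ref{theorem:flux} follows in Section \ref{section:flux} by integrating against a cutoff function. Boundary values of $f$ never appear, and we do not need to rule out that points correspond to disks.

Some ingredients are borrowed. Charging a curve for each complementary component that it meets is Schramm's transboundary method \cite{Schramm}. From \cite[Section 3]{Nta:rigidity} we take the ideas of enlarging the disks so that a compact set of point components remains, of covering the image of a curve as in \eqref{eq:transboundary} below, and of controlling the weights by Bojarski's lemma. Testing negligible sets on rectangles goes back to Ahlfors--Beurling \cite{AB}, and the first variation of an extremal metric is a classical device. The extension theorem for cofat Jordan domains \cite[Theorem 1.4]{Nta:rigidity} is neither used nor reproved here.

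\section{Preliminaries}

Distances, lengths, and the area $m$ are Euclidean. We write $B(z,r)$ for an open disk, $N_r(A)$ for the open $r$-neighborhood of a set $A$, and $2D$ for the disk concentric with $D$ of twice the radius. Curves are defined on compact intervals, and $|\gamma|$ is the image of a curve $\gamma$. The following lemma is a special case of an inequality of Bojarski \cite{Bojarski}.

\begin{lemma}\label{lemma:bojarski}
Let $D_j\subset \C$ be pairwise disjoint disks of radii $r_j>0$, and let $s_j\geq0$ satisfy $\sum_j s_j^2<\infty$. Then $\sum_j (s_j/r_j)\chi_{2D_j}\in L^2(\C)$.
\end{lemma}

\begin{proof}
The function $u=\sum_j(s_j/r_j)\chi_{D_j}$ lies in $L^2(\C)$. If $0\leq\varphi\in L^2(\C)$, then its uncentered maximal function $M\varphi$ satisfies $\int_{2D_j}\varphi\,dm\leq 4\int_{D_j}M\varphi\,dm$. By the Hardy--Littlewood maximal theorem,
\[
\int\varphi\sum_j\frac{s_j}{r_j}\chi_{2D_j}\,dm\leq 4\int u\,M\varphi\,dm\leq C\|u\|_2\|\varphi\|_2 .
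\]
The lemma follows by duality.
\end{proof}

\subsection{\texorpdfstring{\textit{CNED} sets}{CNED sets}}\label{section:cned}

A non-negative Borel function $\rho$ is \textit{admissible} for a curve family $\Gamma$ if $\int_\gamma\rho\,ds\geq1$ for all rectifiable $\gamma\in\Gamma$. The \textit{modulus} $\md\Gamma$ is the infimum of $\int\rho^2\,dm$ over such $\rho$. For curves in $\widehat\C$ one uses spherical length and area, which gives the same value for families in $\C$. Let $\Gamma(K_1,K_2)$ be the family of curves in $\widehat\C$ joining $K_1$ to $K_2$. A set $E\subset\widehat\C$ is $\CNED$ if
\[
\md\{\gamma\in\Gamma(K_1,K_2): |\gamma|\cap E\text{ is countable}\}=\md\Gamma(K_1,K_2)
\]
for all disjoint non-empty continua $K_1,K_2\subset\widehat\C$. We need three standard facts \cite[\S\S6--8]{Vaisala}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{m:invariant} Modulus is M\"obius invariant, and hence so is the $\CNED$ property.
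\item\label{m:annulus} The curves joining the circles $|z|=a$ and $|z|=b$, where $0<a<b$, have modulus $2\pi/\log(b/a)$.
\item\label{m:points} Discarding the non-constant curves that meet a given countable set does not change the modulus of a family.
\end{enumerate}

The $\CNED$ condition enters the paper only through the next lemma.

\begin{lemma}\label{lemma:rectangle}
Let $E\subset\C$ be $\CNED$ and $S\subset\C$ be countable. Call a rectifiable curve in $\C$ \emph{good} if it avoids $S$ and meets $E$ in a countable set. Let $Q$ be a closed rectangle with two opposite sides $I_1,I_2$ of length $2h$, and let $g\in L^2(Q)$ be a non-negative Borel function. Then
\[
\inf_\gamma\int_\gamma g\,ds\leq\frac1{2h}\int_Q g\,dm,
\]
where $\gamma$ ranges over the good curves in $Q$ that join $I_1$ to $I_2$.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to assume that $\int_\gamma g\,ds\geq1$ for all these curves and to prove that $\int_Q g\,dm\geq 2h$. Set $g=0$ outside $Q$. Fix $a>0$ and move the whole configuration by a rigid motion so that $Q=[a,a+\ell]\times[-h,h]$, with $I_1,I_2$ vertical. Write the corner $a+\ell+ih$ as $be^{i\beta}$, where $0<\beta<\pi/2$, and set
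\[
A=\{a\leq|z|\leq b\},\quad \lambda=\log\frac ba,\quad \rho_0(z)=\frac{\chi_A(z)}{\lambda|z|},\quad T_\alpha=\{z\in A:|\arg z|\leq\alpha\}.
\]
Let $\Gamma$ be the family of good curves joining the two boundary circles of $A$. The $\CNED$ condition, \ref{m:annulus}, and \ref{m:points} give $\md\Gamma=2\pi/\lambda=\int\rho_0^2\,dm$.

Fix $0<\alpha<\beta$. We claim that for all small $\tau>0$ the function
\[
\rho=\rho_0+\tau(g-\rho_0\chi_{T_\alpha})\geq(1-\tau)\rho_0+\tau g
\]
is admissible for $\Gamma$. Let $\gamma\in\Gamma$. Passing to a subcurve, we may assume that $\gamma$ lies in $A$. Note that $\int_\gamma\rho_0\,ds\geq1$. There are three cases.
\begin{enumerate}[\upshape(i)]
\item If $\gamma$ avoids $T_\alpha$, then $\rho\geq\rho_0$ on $\gamma$, so $\int_\gamma\rho\,ds\geq1$.
\item If $\gamma$ lies in $T_\beta$, then it stays in the strip $|\im z|\leq h$, has one endpoint with $\re z\leq a$, and has the other with $\re z\geq a+\ell$. Thus a subcurve joins $I_1$ to $I_2$ in $Q$, and $\int_\gamma\rho\,ds\geq(1-\tau)+\tau=1$.
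\item Otherwise $\gamma$ meets both $T_\alpha$ and $A\setminus T_\beta$. Along $\gamma$, the variation of $\log|z|$ is at least $\lambda$ and that of $\arg z$ is at least $\beta-\alpha$. By Minkowski's inequality, $\int_\gamma|z|^{-1}ds\geq\sqrt{\lambda^2+(\beta-\alpha)^2}$. Hence
\[
\int_\gamma\rho\,ds\geq(1-\tau)\sqrt{1+(\beta-\alpha)^2/\lambda^2},
\]
which is at least $1$ for small $\tau$, independently of $\gamma$.
\end{enumerate}
This proves the claim, so $\int\rho^2\,dm\geq\int\rho_0^2\,dm$ for all small $\tau>0$. The left side is a quadratic polynomial in $\tau$, and its linear coefficient must be non-negative. Therefore
\[
\frac1{\lambda a}\int_Q g\,dm\geq\int\rho_0\,g\,dm\geq\int_{T_\alpha}\rho_0^2\,dm=\frac{2\alpha}{\lambda}.
\]
Letting $\alpha\to\beta$ gives $\int_Q g\,dm\geq 2a\arctan(h/(a+\ell))$. Now let $a\to\infty$.
\end{proof}

\section{Difference quotients of conformal maps}\label{section:difference}

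Let $f\colon U\to V$ be a conformal map between circle domains with $\infty\in U$ and $f(\infty)=\infty$. Like any homeomorphism between domains, $f$ induces a bijection $p\mapsto p^*$ between the complementary components of $U$ and those of $V$. For $z\in\C$ we set $f^*(z)=\{f(z)\}$ if $z\in U$, and $f^*(z)=p^*$ if $z$ lies in the complementary component $p$. Thus $f^*(z)$ is always a point or a closed disk. We write $f^*(A)=\bigcup_{z\in A}f^*(z)$. The correspondence has the following continuity property.
\begin{enumerate}[label=(F)]
\item\label{f:usc} If $p$ is a point of $U\cap\C$ or a complementary component of $U$, then for each $\varepsilon>0$ there exists $\delta>0$ with $f^*(N_\delta(p))\subset N_\varepsilon(f^*(p))$.
\end{enumerate}
This is standard plane topology: if nested Jordan curves in $U$ shrink down to $p$, then their images shrink down to $f^*(p)$. See \cite[Section 1]{HS93}, or \cite[Lemma 2.1]{OAIb} for a detailed proof.

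Let $D_j$, $j\in J$, be the non-degenerate complementary components of $U$. Denote by $r_j>0$ the radius of $D_j$ and by $r_j^*\geq0$ the radius of $f^*(D_j)$, and put
\[
s_j=2r_j^*+r_j .
\]
Both families of disks are disjoint and lie in a bounded set, so $\sum_j s_j^2<\infty$ and $\sum_j r_js_j<\infty$. Let $S$ be the set of point components $z$ of $\partial U$ for which $f^*(z)$ is not a point. It is countable, since $V$ has countably many complementary disks. We extend $f$ to the plane by
\[
F(z)=\text{the center of }f^*(z).
\]
The function $F$ is constant on each $D_j$. By \ref{f:usc}, it is locally bounded, and it is continuous at every point outside the null set $S\cup\bigcup_j\partial D_j$. We also set $|f'|=0$ outside $U$. Then $|f'|\in L^2_{\mathrm{loc}}(\C)$, because $f$ is injective and maps bounded sets to bounded sets.

\begin{theorem}\label{theorem:difference}
Suppose that $U$ is as in Theorem \ref{theorem:rigidity}. For each compact set $Z\subset\C$ and each $v\in\C$ with $|v|=1$ we have
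\[
\limsup_{t\to0^+}\int_Z\frac{|F(z+tv)-F(z)|}{t}\,dm(z)\leq\int_Z|f'|\,dm+8\pi\sum_{j:D_j\cap Z\neq\emptyset}r_js_j .
\]
\end{theorem}

The size of the last term is unimportant. It will only be used as the tail of a convergent series.

\begin{proof}
Fix $t>0$.

\smallskip
\noindent
\textbf{The weight.}
Set $\delta_j=\frac12\min\{t,r_j\}$ and let $A_j=N_{2\delta_j}(\partial D_j)$. This is an annulus of area $8\pi r_j\delta_j$ contained in $2D_j$. Define
\[
g=|f'|+\sum_{j\in J}\frac{s_j}{\delta_j}\chi_{A_j}.
\]
Only finitely many $j$ have $r_j>t$, and each of the other terms is at most $2(s_j/r_j)\chi_{2D_j}$. Thus $g\in L^2_{\mathrm{loc}}(\C)$ by Lemma \ref{lemma:bojarski}.

By \ref{f:usc}, there are open sets $W_j$ with
\[
D_j\subset W_j\subset N_{\delta_j}(D_j)\quad\text{and}\quad\diam f^*(W_j)\leq s_j .
\]
The set $E=\C\setminus(U\cup\bigcup_jW_j)$ is compact and consists of point components of $\partial U$, so it is $\CNED$. We define good curves as in Lemma \ref{lemma:rectangle}, using these sets $E$ and $S$.

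\smallskip
\noindent
\textbf{Estimate along good curves.}
We claim that if a good curve $\gamma$ has endpoints $z,w$ with $|z-w|\geq t$, then
\begin{equation}\label{eq:curve}
|F(z)-F(w)|\leq\int_\gamma g\,ds .
\end{equation}
We may assume that $F(z)\neq F(w)$. Every line $L$ separating $F(z)$ from $F(w)$ meets $f^*(|\gamma|)$. Otherwise each set $f^*(\zeta)$, $\zeta\in|\gamma|$, would lie on one side of $L$, and by \ref{f:usc} this would split $|\gamma|$ into two non-empty relatively open sets. Hence the orthogonal projection of $f^*(|\gamma|)$ to the line through $F(z)$ and $F(w)$ covers the segment between these points.

Now $f^*(|\gamma|)$ is covered by three kinds of sets. The first is $f(|\gamma|\cap U)$, a countable union of curves of total length at most $\int_\gamma|f'|\,ds$. The second is $f^*(|\gamma|\cap E)$, which is countable because $\gamma$ is good. The remaining ones are the sets $f^*(W_j)$ for which $W_j$ meets $\gamma$. Measuring the projections, we obtain
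\begin{equation}\label{eq:transboundary}
|F(z)-F(w)|\leq\int_\gamma|f'|\,ds+\sum_{j:W_j\cap|\gamma|\neq\emptyset}s_j .
\end{equation}

Suppose that $\gamma$ meets $W_j$. Since $F(z)\neq F(w)$, the curve is not contained in $D_j$, so it has a point $\zeta$ with $\dist(\zeta,\partial D_j)<\delta_j$. The disk $B(\zeta,\delta_j)$ lies in $A_j$, and it cannot contain both $z$ and $w$, because $2\delta_j\leq t$. Thus $\int_\gamma\chi_{A_j}\,ds\geq\delta_j$. Together with \eqref{eq:transboundary}, this proves \eqref{eq:curve}.

\smallskip
\noindent
\textbf{Averaging over thin rectangles.}
For $0<h<t$ let
\[
Q_h=\{(x+iy)v:0\leq x\leq t,\ |y|\leq h\}\subset B(0,2t).
\]
For $z\in\C$, let $I_1,I_2$ be the sides of $z+Q_h$ with midpoints $z$ and $z+tv$. They are at distance $t$ from each other, so \eqref{eq:curve} and Lemma \ref{lemma:rectangle} give
\[
\dist(F(I_1),F(I_2))\leq\frac1{2h}\int_{Q_h}g(z+w)\,dm(w).
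\]
For almost every $z$, the function $F$ is continuous at $z$ and at $z+tv$, and then the left side tends to $|F(z+tv)-F(z)|$ as $h\to0$. Since $m(Q_h)=2ht$, Fatou's lemma and Fubini's theorem yield
\begin{equation}\label{eq:average}
\int_Z\frac{|F(z+tv)-F(z)|}{t}\,dm(z)\leq\int_{N_{2t}(Z)}g\,dm .
\end{equation}
As $A_j\subset N_t(D_j)$, the right side is at most
\[
\int_{N_{2t}(Z)}|f'|\,dm+8\pi\sum_{j:\dist(D_j,Z)<3t}r_js_j .
\]
We let $t\to0$ and apply dominated convergence to both terms.
\end{proof}

\begin{remark}
If the point components of $\partial U$ have $\sigma$-finite length, then almost every segment $[z,z+tv]$ is good \cite[Theorem 30.16]{Vaisala}, and \eqref{eq:average} follows directly from \eqref{eq:curve}. Thus the rigidity theorems of \cite{HS93,HS94} can be obtained without either lemma of the previous section.
\end{remark}

\section{The flux inequality}\label{section:flux}

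\begin{proof}[Proof of Theorem \ref{theorem:flux}]
We keep the notation of Section \ref{section:difference}, regard $F$ as a vector field, and set $B=B(0,R)$. For a disk $D$ and $\varepsilon>0$, let $\psi_D$ be the Lipschitz function that equals $1$ on $N_\varepsilon(D)$, vanishes outside $N_{2\varepsilon}(D)$, and is an affine function of the distance to $D$ in between. Fix a finite set $J_0\subset J$. For small $\varepsilon$, the function
\[
\varphi=\psi_B-\sum_{j\in J_0}\psi_{D_j}
\]
takes values in $[0,1]$, and its support $Z$ lies in $B(0,R+3\varepsilon)$ and misses $D_j$ for $j\in J_0$. A change of variables and dominated convergence give
\[
-\int\re F\;\partial_x\varphi\,dm=\lim_{t\to0^+}\int\varphi(z)\,\frac{\re(F(z+t)-F(z))}{t}\,dm(z),
\]
and similarly for $\im F$ and $\partial_y\varphi$. Applying Theorem \ref{theorem:difference} with $v=1$ and $v=i$, we obtain
\begin{equation}\label{eq:test}
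-\int\langle F,\nabla\varphi\rangle\,dm\leq2\int_{B(0,R+3\varepsilon)}|f'|\,dm+16\pi\sum_{j\notin J_0}r_js_j .
\end{equation}

We estimate the left side as $\varepsilon\to0$. The Laurent expansion of $f$ shows that $\int_0^{2\pi}f(re^{i\theta})e^{-i\theta}\,d\theta=2\pi r$ for $r\geq R$. Hence
\[
-\int\langle F,\nabla\psi_B\rangle\,dm=\frac1\varepsilon\int_{R+\varepsilon}^{R+2\varepsilon}2\pi r^2\,dr=2\pi R^2+o(1).
\]
Let $j\in J_0$ and let $c_j^*$ be the center of $f^*(D_j)$. By \ref{f:usc}, we have $|F-c_j^*|\leq r_j^*+o(1)$ uniformly on $N_{2\varepsilon}(D_j)$. Since $\int\nabla\psi_{D_j}\,dm=0$ and $\int|\nabla\psi_{D_j}|\,dm=\pi(2r_j+3\varepsilon)$, it follows that
\[
\left|\int\langle F,\nabla\psi_{D_j}\rangle\,dm\right|=\left|\int\langle F-c_j^*,\nabla\psi_{D_j}\rangle\,dm\right|\leq2\pi r_jr_j^*+o(1).
\]
Letting $\varepsilon\to0$ in \eqref{eq:test} therefore gives
\[
2\pi R^2-2\pi\sum_{j\in J_0}r_jr_j^*\leq2\int_B|f'|\,dm+16\pi\sum_{j\notin J_0}r_js_j .
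\]
The last sum tends to $0$ as $J_0$ increases to $J$, and the theorem follows.
\end{proof}

\section{Rigidity of circle domains}\label{section:rigidity}

\begin{proof}[Proof of Theorem \ref{theorem:rigidity}]
Let $f$ be a conformal map from $U$ onto a circle domain $V$. By \ref{m:invariant}, we may compose with M\"obius transformations and assume that $\infty\in U$ and
\[
f(z)=z+\sum_{n=1}^\infty a_nz^{-n}\quad\text{for }|z|\geq R,
\]
where $B=B(0,R)$ contains $\widehat\C\setminus U$. The set $U\cap B$ and the disks $D_j$ are disjoint subsets of $B$, so
\begin{equation}\label{eq:source}
m(U\cap B)+\pi\sum_{j\in J}r_j^2\leq\pi R^2 .
\end{equation}
Likewise, $f(U\cap B)$ and the sets $f^*(D_j)$ are disjoint subsets of the region enclosed by $f(\partial B)$. The area of this region is given by Gronwall's area formula, so
\begin{equation}\label{eq:target}
\int_{U\cap B}|f'|^2\,dm+\pi\sum_{j\in J}(r_j^*)^2\leq\pi R^2-\pi\sum_{n=1}^\infty n|a_n|^2R^{-2n}.
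\end{equation}
We combine Theorem \ref{theorem:flux} with the inequality $2xy\leq x^2+y^2$ and then add \eqref{eq:source} and \eqref{eq:target}. This gives
\begin{align*}
2\pi R^2&\leq\int_{U\cap B}\bigl(1+|f'|^2\bigr)\,dm+\pi\sum_{j\in J}\bigl(r_j^2+(r_j^*)^2\bigr)\\
&\leq2\pi R^2-\pi\sum_{n=1}^\infty n|a_n|^2R^{-2n}.
\end{align*}
Thus $a_n=0$ for all $n\geq1$. So $f$ is the identity near $\infty$, and hence on all of $U$.
\end{proof}

\end{document}
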